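\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pfa}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title[A Short Proof for Polynomially Ambiguous Unary PFA]{A Short Proof of the
EXPTIME Bound for Polynomially Ambiguous Unary Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Bell and Semukhin that
$\lambda$-reachability and (strict) emptiness are in EXPTIME for polynomially
ambiguous unary Probabilistic Finite Automata (PFA). Using one rational linear
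system of polynomial size and one dominant-term estimate, we show that every
positive instance has a witness of at most exponential length. The algorithm
just tries all words up to that length. The same witness bound gives membership
in NP when the transition matrix is over $\{0,1\}$, and in PSPACE in general.
\end{abstract}

\maketitle

\section{Introduction}

A Probabilistic Finite Automaton (PFA), in the sense of Rabin \cite{Ra63}, chooses
its initial state and its transitions at random. It therefore assigns to each word
$w$ a probability of acceptance $\pfa(w)$.

We consider three questions about a PFA $\pfa$ and a rational cutpoint
$\lambda\in[0,1]$. The \emph{$\lambda$-reachability}, \emph{emptiness} and
\emph{strict emptiness} problems ask whether some word $w$ satisfies
$\pfa(w)=\lambda$, $\pfa(w)\geq\lambda$ and $\pfa(w)>\lambda$, respectively.

Without restrictions, emptiness is undecidable \cite{Paz71}. One natural restriction
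is on the \emph{ambiguity} of the automaton, which counts the accepting runs on a
word. Another is to allow only one input letter. Neither is known to suffice alone:
emptiness stays undecidable under polynomial ambiguity \cite{FRW17}, and the unary
problems are as hard as Skolem's problem for linear recurrence sequences (LRS)
\cite{AAOW15,BS23}. Bell and Semukhin \cite{BS23} imposed both restrictions. Their
main theorem places all three problems in EXPTIME, and they also give NP-hardness
results for this class.

Our contribution is a simpler proof of that theorem. For polynomially ambiguous unary
PFA, we show that the three problems:
\begin{itemize}
\item have witnesses of at most exponential length, and so are in EXPTIME
  [Theorem~\ref{thm:main}];
\item are in NP for transition matrices over $\{0,1\}$, and in
  $\mathrm{NP}^{\mathrm{PosSLP}}\subseteq\mathrm{PSPACE}$ for arbitrary ones
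  [Corollaries~\ref{cor:np} and~\ref{cor:pspace}].
\end{itemize}

The proof in \cite{BS23} consists of seven lemmas. It passes from the transition
matrix $A$ to a triangular power $A^d$, computes a Jordan decomposition, and derives
separate thresholds according to whether $\lambda$ is the limit of the resulting
subsequence. Passing to $A^d$ also has a cost. The threshold for the limit case
contains the factor $1/(\lambda_1-\lambda_2)$, where $1>\lambda_1>\lambda_2$ are
eigenvalues of $A^d$. This factor can exceed $2^d$, and $d$ can be superpolynomial in
the input size. A singly exponential bound thus needs more than the composition of
those lemmas. We estimate everything in terms of the original automaton.

Two works on LRS are close to ours. Barloy, Fijalkow, Lhote and Mazowiecki
\cite{BFLM22} characterise the sequences of polynomially ambiguous unary weighted
automata, without size bounds, as the LRS whose characteristic roots are roots of
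rationals. Lemma~\ref{lem:cycles} is a variant of their decomposition, and its graph
argument is the standard one \cite{WS91,BFLM22,BS23}. Akshay, Balaji, Murhekar, Varma
and Vyas \cite{ABMVV20} use linear algebra and Galois theory to bound the zeros of a
larger class of LRS, whose characteristic roots are roots of real algebraic numbers.
They place Skolem's problem for that class in $\mathrm{NP}^{\mathrm{RP}}$. Bounding a
witness and then checking it with an arithmetic circuit is their strategy, and we
claim no priority for oracle bounds such as Corollary~\ref{cor:pspace}. Reading off a
sign from a dominant term is classical.

Our simplification lies in Lemma~\ref{lem:coeffs}. We expand $\pfa(a^k)-\lambda$ with
periodic coefficients and let every cycle of the automaton keep its own period. The
common period may be exponential, but the expansion has only polynomially many
unknowns. After a rescaling these satisfy a rational linear system, so Cramer's rule
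bounds the nonzero coefficients from above and from below. No Galois theory, heights or
root separation theorems are needed. The cutpoint is one more term of the expansion,
so there is no case distinction on $\lambda$.

\section{Probabilistic Finite Automata and Notation}

A unary PFA with $n$ states is a triple $\pfa=(u,A,v)$, where $u\in\Q^n$ is a
probability vector, $A\in\Q^{n\times n}$ is row stochastic and $v\in\{0,1\}^n$. It
accepts $a^k$ with probability $\pfa(a^k)=u^TA^kv$.

Let $L\geq n$ be the length of the instance $(\pfa,\lambda)$, with all numbers written
in binary. Each occurrence of $\poly(L)$ stands for a polynomial in $L$ that does not
depend on the instance. We call a rational number \emph{short} if its numerator and
denominator have $\poly(L)$ bits. Sums and products of $\poly(L)$ short numbers are
short. A nonzero short number has absolute value between $2^{-\poly(L)}$ and
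$2^{\poly(L)}$.

Let $q\leq 2^L$ be the product of the denominators in $u$, $A$ and $\lambda$. Then
\begin{equation}\label{eq:int}
q^{k+1}\bigl(\pfa(a^k)-\lambda\bigr)=(qu)^T(qA)^kv-(q\lambda)q^k
\end{equation}
is an integer of absolute value at most $q^{k+1}$. Hence $\pfa(a^k)-\lambda$ is short
for $k\leq\poly(L)$. For any $k$, it can be computed in time polynomial in $k$ and $L$.

The main proof uses two facts from linear algebra. The first follows from the
existence of the Jordan form. The second follows from Cramer's rule; see
\cite[Corollary~3.2b]{Sch86}.

\begin{fact}\label{fact:closed}
Let $M$ be a square matrix of dimension at most $n$. On the range $k\geq n$, every
entry of $M^k$ is a complex linear combination of the sequences $k^j\alpha^k$, where
$0\leq j<n$ and $\alpha$ is a nonzero eigenvalue of $M$.
\end{fact}

\begin{fact}\label{fact:cramer}
If a finite system of linear equations over $\Q$ has a complex solution, then it has
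a rational solution whose bit size is polynomial in that of the system.
\end{fact}

\subsection{PFA Ambiguity}

The graph of $\pfa$ has an edge from $s$ to $s'$ when $A_{s,s'}>0$. An
\emph{accepting run} on $a^k$ is a path $s_0,\ldots,s_k$ in this graph, possibly
repeating states, with $u_{s_0}>0$ and $v_{s_k}=1$. Thus $\pfa(a^k)$ is the total
probability of the accepting runs on $a^k$. The automaton is \emph{polynomially
ambiguous} if the number of these runs is bounded by a polynomial in $k$. A state is
\emph{useful} if it lies on some accepting run.

\section{Unary PFA}

We prove the theorem of \cite{BS23} in the following stronger form.

\begin{thm}\label{thm:main}
For polynomially ambiguous unary PFA, $\lambda$-reachability, emptiness and strict
emptiness are in EXPTIME. Moreover, there is a polynomial $p$ such that, for each
relation ${\bowtie}\in\{<,\leq,=,\geq,>\}$, if $\pfa(a^k)\bowtie\lambda$ holds for
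some $k$, then it holds for some $k\leq 2^{p(L)}$.
\end{thm}

Fix such an automaton $\pfa$ and a cutpoint $\lambda$, and put $d=n!$. The proof has
three steps. We first obtain an expansion of $\pfa(a^k)-\lambda$ from the cycles of
the graph.

\begin{lem}\label{lem:cycles}
There are $m\leq n$, positive integers $\ell_0,\ldots,\ell_m\leq n$ and short
rationals $w_0,\ldots,w_m\in(0,1]$ such that, with $\rho_i=w_i^{1/\ell_i}$,
\begin{equation}\label{eq:first}
\pfa(a^k)-\lambda=\sum_{i=0}^{m}\sum_{j=0}^{n-1}f_{i,j}(k)\,k^j\rho_i^k
\qquad\text{for all }k\geq n,
\end{equation}
where each $f_{i,j}:\N\to\C$ has period $\ell_i$.
\end{lem}

\begin{proof}
Delete the states that are not useful. This preserves all accepting runs, and hence
the values $u^TA^kv$. (The matrix need not remain stochastic.)

Suppose that a remaining state $s$ has two successors in its own strongly connected
component. Then two closed paths from $s$, of lengths $r$ and $r'$, begin with
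different edges. Repeating them gives two different closed paths of length $rr'$.
Since $s$ is useful, there is a constant $b$ such that $a^{b+trr'}$ has at least $2^t$
accepting runs for every $t$. This contradicts polynomial ambiguity.

So every component is a simple cycle or a single state without a loop. Let
$\ell_1,\ldots,\ell_m$ be the lengths of the cycles, and let $w_i$ be the product of
the probabilities on the $i$th cycle. In a topological order of the components the
matrix is block triangular. The diagonal block $B_i$ of the $i$th cycle satisfies
$B_i^{\ell_i}=w_iI$, and the other diagonal blocks are zero. Hence every nonzero
eigenvalue $\alpha$ satisfies $\alpha^{\ell_i}=w_i$ for some $i$, and then
$\alpha^k=(\alpha/\rho_i)^k\rho_i^k$ with $(\alpha/\rho_i)^k$ of period $\ell_i$. Now
apply Fact~\ref{fact:closed}, and take $\ell_0=w_0=1$ for the term $-\lambda$.
\end{proof}

Different cycles may share eigenvalues, so the functions $f_{i,j}$ need not be unique.
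The next lemma chooses them so that, when terms of equal growth are collected, each
coefficient is either zero or not too small. Let $R=\{\rho_0,\ldots,\rho_m\}$.

\begin{lem}\label{lem:coeffs}
There are an integer $H\leq 2^{\poly(L)}$ and functions $g_{\rho,j}:\N\to\R$ of period
$d$ such that
\begin{equation}\label{eq:second}
\pfa(a^k)-\lambda=\sum_{\rho\in R}\sum_{j=0}^{n-1}g_{\rho,j}(k)\,k^j\rho^k
\qquad\text{for all }k\geq n,
\end{equation}
and every nonzero value $g_{\rho,j}(k)$ satisfies $1/H\leq|g_{\rho,j}(k)|\leq H$.
\end{lem}

\begin{proof}
For $\rho\in R$, let $e$ be the least positive integer with $\rho^e\in\Q$, and put
$\theta_\rho(k)=\rho^{-(k\bmod e)}$. If $\rho=\rho_i$, then $e$ divides $\ell_i$,
because the exponents giving rational powers of $\rho$ form a subgroup of $\Z$. So
$\theta_\rho$ has period $\ell_i$ and takes values in $[1,1/w_i]$. Also $\rho^e$ is
short, since $w_i$ is a power of it. Therefore
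\[
\theta_\rho(k)\rho^k=(\rho^e)^{\lfloor k/e\rfloor}
\]
is rational for all $k$, and short for $k\leq\poly(L)$.

Substitute $f_{i,j}(k)=c_{i,j,\,k\bmod\ell_i}\,\theta_{\rho_i}(k)$ in
\eqref{eq:first}. For each $k\geq n$ this gives a linear equation with rational
coefficients in the $N=n(\ell_0+\cdots+\ell_m)$ unknowns $c_{i,j,t}$, where
$0\leq t<\ell_i$. By Lemma~\ref{lem:cycles}, these equations have a common complex
solution. The first $N$ of them, those with $n\leq k<n+N$, form a system of size
$\poly(L)$. By Fact~\ref{fact:cramer}, this system has a solution in short rationals.

This solution satisfies all the remaining equations too. Indeed, let $S$ be the shift
operator, $(Sy)(k)=y(k+1)$. If $f$ has period $\ell_i$ and $P$ is a polynomial, then
$S^{\ell_i}-w_i$ maps
\[
f(k)P(k)\rho_i^k\quad\text{to}\quad
w_if(k)\bigl(P(k+\ell_i)-P(k)\bigr)\rho_i^k,
\]
which lowers the degree of the polynomial factor. Hence, for any $f_{i,j}$ of period
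$\ell_i$, the right-hand side of \eqref{eq:first} is annihilated by
$\prod_{i=0}^m(S^{\ell_i}-w_i)^n$. This is a monic recurrence of order $N$. The
original and the new right-hand sides both satisfy it and agree for $n\leq k<n+N$, so
they agree for all $k\geq n$.

Collecting terms gives \eqref{eq:second} with
\[
g_{\rho,j}(k)=\theta_\rho(k)\sum_{i\,:\,\rho_i=\rho}c_{i,j,\,k\bmod\ell_i}.
\]
This has period $d$, since every $\ell_i$ divides $d$. The sum is a short rational and
$1\leq\theta_\rho(k)\leq 2^{\poly(L)}$, which gives the bounds.
\end{proof}

It remains to see how soon the leading term of \eqref{eq:second} decides the sign,
which we regard as an element of $\{-1,0,1\}$.

\begin{lem}\label{lem:sign}
There is an integer $K\leq 2^{\poly(L)}$ such that, for $k\geq K$, the sign of
$\pfa(a^k)-\lambda$ depends only on $k\bmod d$.
\end{lem}

\begin{proof}
If $\rho_i>\rho_{i'}$, then
$(\rho_i/\rho_{i'})^{\ell_i\ell_{i'}}=w_i^{\ell_{i'}}/w_{i'}^{\ell_i}$ is a short
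rational $x/y$, with integers $x>y\geq1$. Since $\ln(x/y)\geq 1-y/x\geq 1/x$, we get
$\ln(\rho_i/\rho_{i'})\geq 1/(n^2x)$. After enlarging $H$, still with
$H\leq2^{\poly(L)}$, we may thus assume that $\ln(\rho/\sigma)\geq 1/H$ for all
$\rho>\sigma$ in $R$.

Put $K=n(n+1)\,n!\,H^{n+2}$ and let $k\geq K$. If all the coefficients in
\eqref{eq:second} vanish at $k$, the sign is $0$. Otherwise, let $(\rho,j)$ be the
lexicographically largest pair with $g_{\rho,j}(k)\neq0$. Every smaller pair
$(\sigma,h)$ satisfies
\[
\frac{k^h\sigma^k}{k^j\rho^k}\leq\frac{n!\,H^n}{k}.
\]
For $\sigma=\rho$ the left-hand side is at most $1/k$. For $\sigma<\rho$ it is at most
$k^{n-1}\exp(-k/H)$, and $\exp(k/H)\geq(k/H)^n/n!$.

So, in absolute value, each of the other terms of \eqref{eq:second} is at most
$n!\,H^{n+2}/K=1/(n(n+1))$ times the term $(\rho,j)$. There are fewer than $n(n+1)$ of
them. Hence $\pfa(a^k)-\lambda$ has the sign of $g_{\rho,j}(k)$. In both cases the
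sign is determined by the values of the coefficients at $k$, and these depend only on
$k\bmod d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sign}, every sign taken by $\pfa(a^k)-\lambda$ is already taken for
some $k<K+d$. We have $K+d\leq2^{p(L)}$ for a polynomial $p$ that does not depend on
the instance, which proves the second claim. For the first, evaluate \eqref{eq:int}
for $k=0,1,\ldots,2^{p(L)}$ and inspect the signs. This takes time $2^{\poly(L)}$.
\end{proof}

The algorithm computes none of the quantities in the three lemmas. Sharper upper
bounds need only a cheaper way to test one value of $k$. The first is the NP bound of
\cite{BS23}.

\begin{cor}\label{cor:np}
If $A$ is over $\{0,1\}$, the three problems of Theorem~\ref{thm:main} are in NP.
\end{cor}

\begin{proof}
Guess $k\leq2^{p(L)}$ in binary. Every power of $A$ has exactly one nonzero entry in
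each row, equal to $1$, so repeated squaring computes $A^k$ in polynomial time. Then
compare $u^TA^kv$ with $\lambda$.
\end{proof}

For general $A$ we use the problem PosSLP, which asks whether the integer computed
from the constant $1$ by a given circuit with gates $+,-,\times$ is positive. It lies
in the counting hierarchy \cite{ABKM09}, and hence in PSPACE.

\begin{cor}\label{cor:pspace}
The three problems of Theorem~\ref{thm:main} are in
$\mathrm{NP}^{\mathrm{PosSLP}}$, and therefore in PSPACE.
\end{cor}

\begin{proof}
Guess $k\leq2^{p(L)}$ in binary. Repeated squaring gives a circuit of polynomial size
for the integer \eqref{eq:int}. Two oracle calls, on this integer and on its negative,
determine its sign.
\end{proof}

\section{Conclusion}

We derived the EXPTIME bound of Bell and Semukhin from a single property: the sign of
$\pfa(a^k)-\lambda$ has period $n!$ beyond an exponential threshold. The proof uses
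only the cycle structure of the automaton, textbook linear algebra and one comparison
of growth rates. We have not settled the exact complexity, which was left open in
\cite{BS23}. Membership in NP would follow from a polynomial-time test for the sign of
$\pfa(a^k)-\lambda$ with $k$ given in binary, and we do not know whether such a test
exists.

\end{document}
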